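# The magnetic Bourgain–Brezis–Mironescu formula under optimal conditions on the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic Bourgain–Brezis–Mironescu formula is known for $C^2$ and for Lipschitz vector potentials. We prove an asymptotic identity for arbitrary measurable potentials (locally integrable ones in the $BV$ case), which identifies the exact obstruction to the formula. We then find the optimal size conditions on the potential for pointwise convergence and for $\Gamma$-convergence. These conditions differ: for $1\le p<N$ the sharp Lebesgue classes are $L^N_{\rm loc}$ and $L^p_{\rm loc}$, respectively.

## 1. Introduction

Let $N\ge1$, $1\le p<\infty$, let $\Omega\subset\mathbb R^N$ be open, and let $A:\mathbb R^N\to\mathbb R^N$ be Borel. Fix any norm $|\cdot|_*$ on $\mathbb C\simeq\mathbb R^2$ and put
$$
\vartheta(x,y)=(x-y)\cdot A\Big(\frac{x+y}2\Big),\qquad
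F_s^A(u)=(1-s)\int_\Omega\int_\Omega\frac{|u(x)-e^{i\vartheta(x,y)}u(y)|_*^p}{|x-y|^{N+sp}}\,dx\,dy .
$$
For open $G$, the space $W^{1,p}_A(G)$ consists of the $u\in L^p(G;\mathbb C)$ with $Au\in L^1_{\rm loc}(G)$ and $D_Au:=Du-iAu\in L^p(G)$. The space $BV_A(G)$ is defined likewise, with $p=1$ and $D_Au$ a finite measure. Set
$$
E^A(u)=\frac1p\int_{\mathbb S^{N-1}}\int_\Omega|\omega\cdot D_Au|_*^p\;d\omega
$$
on $W^{1,p}_A(\Omega)$ if $p>1$, and on $BV_A(\Omega)$ if $p=1$, where the inner integral is a total variation. Set $E^A=+\infty$ elsewhere in $L^p(\Omega)$. The magnetic Bourgain–Brezis–Mironescu formula is
$$
\lim_{s\uparrow1}F_s^A(u)=E^A(u).\tag{1.1}
$$
For the norm $|z|_*^p=|\Re z|^p+|\Im z|^p$, the right side is the one in [PSV], namely $Q_{p,N}\int_\Omega|\nabla u-iAu|_p^p$ or $Q_{1,N}|Du|_A(\Omega)$, where $Q_{p,N}=\frac1p\int_{\mathbb S^{N-1}}|\omega_1|^p\,d\omega$.

### Known results

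For $A=0$, (1.1) is due to Bourgain, Brezis and Mironescu [BBM], and in $BV$ to Dávila [D]. Ponce [P1] proved $\Gamma$-convergence. In the magnetic case:

- Squassina and Volzone [SV] proved (1.1) for $p=2$ and $A\in C^2$ on bounded Lipschitz domains.
- Pinamonti, Squassina and Vecchi [PSV] extended this to all $p\ge1$ and to $BV_A$, still for $A\in C^2$.
- Nguyen, Pinamonti, Squassina and Vecchi [NPSV] treated Lipschitz $A$ on $\mathbb R^N$ for $p>1$, and characterized $W^{1,p}_A$ by boundedness of the energies. Anisotropic versions, including $BV$, are in [NS].
- Fernández Bonder and Salort [FS] obtained Orlicz versions and $\Gamma$-convergence for bounded Lipschitz $A$.

To my knowledge, Lipschitz continuity is the weakest regularity under which (1.1) has been established, and no necessary conditions on $A$ were known.

### New results

Let $\Theta(x,y)=\int_0^1(x-y)\cdot A(y+t(x-y))\,dt$ when this integral converges absolutely, and $\Theta=\vartheta$ otherwise. Define the *defect*
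$$
R_s^A(u)=(1-s)\int_\Omega\int_\Omega\frac{|(e^{i\Theta(x,y)}-e^{i\vartheta(x,y)})u(y)|_*^p}{|x-y|^{N+sp}}\,dx\,dy .
$$
When $|\cdot|_*$ is the modulus, this is a potential energy $\int_\Omega W_s|u|^p$, with $W_s\ge0$ independent of $u$.

**Theorem 1.** *Let $\Omega\subset G$ be open sets, with $G$ convex (for instance $G=\mathbb R^N$). Assume one of the following.*

- **(S)** *$A$ is arbitrary and $u\in W^{1,p}_A(G)$.*
- **(BV)** *$p=1$, $A\in L^1_{\rm loc}(G)$, $u\in BV_A(G)$ and $|D_Au|(G\cap\partial\Omega)=0$.*

*Then $F_s^A(u)$ and $R_s^A(u)$ are finite or infinite together, and*
$$
F_s^A(u)^{1/p}=\big(E^A(u)+R_s^A(u)\big)^{1/p}+o(1)\qquad(s\uparrow1).
$$
*Hence (1.1) holds if and only if $R_s^A(u)\to0$. This is the case whenever $Au\in L^p(G)$.*

The bounded extension domains of [PSV] are those on which $u$ has an extension $\bar u\in BV_A(\mathbb R^N)$ with $|D_A\bar u|(\partial\Omega)=0$. Taking $G$ to be a large ball, we see that the $BV$ formula of [PSV, Theorem 1.1] holds with $A\in L^1_{\rm loc}$ in place of $A\in C^2$.

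Now let $\Omega$ be a bounded Lipschitz domain. We consider two properties of $A$.

- **(P)** Formula (1.1) holds for every $u\in L^p(\Omega)$. In particular, boundedness of $F^A_s(u)$ as $s\uparrow1$ characterizes $W^{1,p}_A(\Omega)$, or $BV_A(\Omega)$ if $p=1$.
- **($\Gamma$)** For every sequence $s_n\uparrow1$, the functionals $F_{s_n}^A$ $\Gamma$-converge in $L^p(\Omega)$ to the lower semicontinuous envelope $\overline{E^A}$.

In everything concerning ($\Gamma$), the norm $|\cdot|_*$ is the modulus. For a Borel function $V:\mathbb R^N\to[0,\infty)$ let
$$
X_V=\{f|_\Omega:\ f\in W^{1,p}(\mathbb R^N),\ Vf\in L^p(\mathbb R^N)\}.
$$
If $V$ is bounded outside $\Omega$, then $X_V=\{f\in W^{1,p}(\Omega):Vf\in L^p(\Omega)\}$.

**Theorem 2 (optimal size conditions).** *Let $\Omega$ be a bounded Lipschitz domain and $1<p<\infty$.*

**(a)** *If $X_V=W^{1,p}(\Omega)$, every $A$ with $|A|\le V$ has property* (P).

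**(b)** *If $X_V$ is dense in $W^{1,p}(\Omega)$, every $A$ with $|A|\le V$ has property* ($\Gamma$). *Moreover, $\overline{E^A}(u)=E^A(u)$ whenever $Au\in L^1_{\rm loc}(\Omega)$, and sequences with $\sup_n(\|u_n\|_p+F^A_{s_n}(u_n))<\infty$ are precompact in $L^p(\Omega)$.*

**(c)** *If $V$ is bounded outside $\Omega$, both conditions are necessary. If $X_V\ne W^{1,p}(\Omega)$, there are $A$ with $|A|\le V$ and $u\in W^{1,p}_A(\Omega)$ such that $F_s^A(u)\to\infty$. If $X_V$ is not dense,* ($\Gamma$) *fails for some $A$ with $|A|\le V$.*

**Theorem 3 (sharp exponents).** *Let $\Omega$ be a bounded Lipschitz domain, $1\le p<\infty$ and $1\le q\le\infty$. Property* (P) *holds for all $A\in L^q_{\rm loc}(\mathbb R^N)$ if and only if*
$$
\begin{cases}q\ge N&\text{when }p<N,\\ q>N&\text{when }p=N\ge2,\\ q\ge p&\text{when }p>N\text{ or }p=N=1.\end{cases}\tag{1.2}
$$
*If (1.2) fails, then $F_s^A(u)\to\infty$ for some $A\in L^q$ and $u\in W^{1,p}_A(\Omega)$. Property* ($\Gamma$) *holds for all $A\in L^q_{\rm loc}(\mathbb R^N)$ if and only if $q\ge p$.*

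Section 6 treats the whole space and Aharonov–Bohm potentials.

Several ingredients have precedents. The midpoint and line-integral phases are compared in [I], and the latter is used in [NV]. Slicing proofs of nonmagnetic formulas appear in [L, LiW]. The splitting in Section 2 is in the spirit of the Brezis–Lieb lemma [BL], and the truncation in Section 3 follows an idea from [LS].

### Standard tools

We use one-dimensional slicing and the chain rule for Sobolev and $BV$ functions [AFP, §3.11 and Theorem 3.96]. The chain rule, applied to $(\varepsilon^2+|u|^2)^{1/2}$, gives the diamagnetic inequality $|D|u||\le|D_Au|$. Its nonlocal counterpart $F_s^0(|u|)\le CF_s^A(u)$ follows from the triangle inequality, with $C=1$ for the modulus.

On a bounded Lipschitz domain we also use two published results.

- **Extension** [AFP, Proposition 3.21]. Every $u\in BV(\Omega)$ has a compactly supported extension $\bar u\in BV(\mathbb R^N)$ with $|D\bar u|(\partial\Omega)=0$.
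- **Compactness** [BBM, P2]. If $s_n\uparrow1$ and $\sup_n(\|v_n\|_p+F^0_{s_n}(v_n))<\infty$, then $(v_n)$ is precompact in $L^p(\Omega)$.

We write $h=r\omega$ with $r=|h|$, and $\Omega_h=\Omega\cap(\Omega-h)$. Put
$$
d\nu_s(h)=(1-s)|h|^{p-N-sp}dh=d\mu_s(r)\,d\omega,\qquad d\mu_s=(1-s)r^{p(1-s)-1}dr .
$$
Then $\mu_s((0,1))=1/p$, and for every $\delta>0$,
$$
\mu_s((0,\delta))\to\frac1p,\qquad\int_\delta^\infty r^{-p}\,d\mu_s\to0.\tag{1.3}
$$
The proof of Theorem 1 uses only (1.3), so it also covers general radial mollifiers.

Finally, let $M_hf(y)=\int_0^1f(y+th)\,dt$, with $f$ extended by zero. This is a contraction on $L^p$, and $M_hf\to f$ in $L^p$ as $h\to0$. We use dominated convergence in its general form, with local convergence in measure and majorants that converge in $L^p$.

## 2. Proof of Theorem 1

For $y\in G_h$, with the phases evaluated at $(y+h,y)$, write
$$
\Delta_hu=\frac{u(y+h)-e^{i\vartheta}u(y)}r=P_h+Z_h,
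$$
where
$$
P_h=\frac{u(y+h)-e^{i\Theta}u(y)}r,\qquad Z_h=\frac{e^{i\Theta}-e^{i\vartheta}}r\,u(y).
$$
Let $\|\cdot\|$ be the norm of $L^p(\Omega_h;|\cdot|_*)$. Then $F_s^A(u)=\int\|\Delta_hu\|^pd\nu_s$ and $R_s^A(u)=\int\|Z_h\|^pd\nu_s$. Put
$$a=\omega\cdot A,\qquad \gamma=\omega\cdot D_Au,\qquad e(\omega)=\int_\Omega|\gamma|_*^p.$$
We shall prove that $\sup_h\|P_h\|<\infty$ and that, for each fixed $\omega$,
$$
\|\Delta_hu\|-\big(e(\omega)+\|Z_h\|^p\big)^{1/p}\to0\qquad(r\to0).\tag{2.1}
$$

These two facts imply the asymptotic identity. Indeed, the absolute value of (2.1) is at most $\|P_h\|+e(\omega)^{1/p}$, which is uniformly bounded. By (1.3) and dominated convergence in $\omega$, its norm in $L^p(\{|h|<1\},\nu_s)$ tends to zero. For $r\ge1$ we have $\|P_h\|+\|Z_h\|\le C\|u\|_p/r$, so that region contributes $o(1)$. Minkowski's inequality now gives the identity, as well as the finiteness assertion.

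### Case (S)

On almost every line parallel to $\omega$, the function $u$ has a locally absolutely continuous representative $v$, with $av\in L^1_{\rm loc}$ and $v'-iav=\gamma$. Place $y$ at the parameter value $0$. If $a\in L^1(0,r)$, then
$$
P_h(y)=\frac1r\int_0^r\exp\Big(i\int_t^ra\Big)\gamma(t)\,dt.\tag{2.2}
$$
If $a\notin L^1(0,r)$, then $v$ vanishes somewhere on $[0,r]$, because $av$ is integrable there. Since $\big||v|'\big|\le|\gamma|$, we get $|v(0)|+|v(r)|\le\int_0^r|\gamma|$. In both cases $|P_h|\le M_h|\gamma|$, which gives the uniform bound.

If $v(0)\ne0$, then $a$ is integrable near $0$, and (2.2) gives $P_h(y)\to\gamma(y)$ at Lebesgue points of $\gamma$ on the line. At almost every point where $v(0)=0$, we have $P_h(y)=v(r)/r\to v'(0)=\gamma(y)$. By dominated convergence,
$$
1_{\Omega_h}P_h\to1_\Omega\gamma\quad\text{in }L^p .
$$
On $\{u\ne0\}$ we have $\Theta/r\to a$ almost everywhere. Also $\vartheta/r=a(\cdot+h/2)\to a$ locally in measure. Therefore $Z_h\to0$ locally in measure.

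Given $\eta>0$, let $S=\{y\in\Omega_h:|Z_h|\le\eta|\gamma|\}$. Then $\|Z_h1_S\|\le C\eta$ and $\|\gamma1_{S^c}\|\to0$. Both terms in (2.1) therefore differ by at most $C\eta+o(1)$ from
$$
\|\gamma1_S+Z_h1_{S^c}\|=\big(\|\gamma1_S\|^p+\|Z_h1_{S^c}\|^p\big)^{1/p}.
$$
Letting $\eta\to0$ proves (2.1).

### An estimate for the defect

Let $c_h=|e^{i\Theta}-e^{i\vartheta}|/r$, so that $|Z_h|=c_h|u|$. For $0\le f\in BV_{\rm loc}(G)$, let $O_hf(y)$ be $1/r$ times the essential variation of $f$ on $[y,y+h]$. By slicing,
$$
\int_BO_hf\le|Df|\big(G\cap(B+B_r)\big)\qquad(B\subset G_h),
$$
and $O_hf\le M_h|\nabla f|$ if $f$ is a Sobolev function. We claim that almost everywhere
$$
c_hf\le M_h(|A|f)+(|A|f)(\cdot+h/2)+2O_hf.\tag{2.3}
$$
To see this, let $m$ be the essential infimum of $f$ on the segment, so that $f(y)\le m+rO_hf(y)$. Multiply by $c_h$. Use $c_h\le M_h|A|+|A|(\cdot+h/2)$ on the first term and $c_h\le2/r$ on the second.

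### Case (BV)

Here $u\in BV_{\rm loc}(G)$. The measure $\gamma$ disintegrates along lines into the measures $Dv-iav\,dt$, and (2.2) holds with these in place of $\gamma(t)\,dt$.

At the point $z=y+t\omega$, the exponential in (2.2) differs from $1$ by at most
$$
\min\Big\{2,\int_0^r(1_G|A|)(z+\tau\omega)\,d\tau\Big\}.
$$
This tends to zero at every point of $G$ on almost every line, hence $|\gamma|$-almost everywhere. By Fubini and dominated convergence, $P_h$ is uniformly bounded in $L^1(G_h)$ and differs by $o(1)$ in $L^1(G_h)$ from the average of the translates of $\gamma$ by $-th$, $0<t<1$. It follows that $P_h\to\gamma$ in $\mathcal D'(\Omega)$ and
$$
\limsup_{r\to0}\|P_h\|\le|\gamma|_*(G\cap\overline\Omega)=e(\omega).
$$
Lower semicontinuity on open sets $U\Subset\Omega$ now gives
$$
\|P_h\|\to e(\omega),\qquad\limsup_{r\to0}\int_{\Omega_h\setminus U}|P_h|_*\le|\gamma|_*(\Omega\setminus U).\tag{2.4}
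$$

Next, $c_h\le|M_ha-a(\cdot+h/2)|\to0$ in $L^1_{\rm loc}(G)$. Write $|u|=\min(|u|,k)+f_k$ and apply (2.3) to $f_k$. For a compact set $K$ with a compact neighbourhood $K'\subset G$,
$$
\limsup_{r\to0}\int_K|Z_h|\le2\int_{K'}|A|f_k+2|Df_k|(K').
$$
The right side tends to zero as $k\to\infty$, by dominated convergence and the coarea formula. Thus $Z_h\to0$ in $L^1_{\rm loc}(G)$. Finally,
$$
0\le\|P_h\|+\|Z_h\|-\|P_h+Z_h\|\le2\int_U|Z_h|_*+2\int_{\Omega_h\setminus U}|P_h|_* .
$$
Using (2.4) and letting $U\uparrow\Omega$ proves (2.1).

### The case $Au\in L^p(G)$

Now $f=|u|$ belongs to $W^{1,p}(G)$, respectively $BV(G)$, and (2.3) bounds $\|Z_h\|$ uniformly.

In case (S), (2.3) provides majorants that converge in $L^p$, so $\|Z_h\|\to0$ for each $\omega$. In case (BV), (2.3) makes the integral of $|Z_h|$ outside a large compact subset of $G$ as small as we like for small $r$. Since $Z_h\to0$ in $L^1_{\rm loc}(G)$, again $\|Z_h\|\to0$. By (1.3), $R_s^A(u)\to0$. ∎

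## 3. Sufficient conditions

In Sections 3–5, $\Omega$ is a bounded Lipschitz domain. Put $b_h(y)=(1-e^{i\vartheta(y+h,y)})/r$, so that
$$
\Delta_hv=\frac{v(\cdot+h)-v}r+b_hv.\tag{3.1}
$$
Call $0\le\chi\in L^p(\Omega)$ *tame* if $A\chi\in L^p(\Omega)$, $\sup_{|h|\le1}\|b_h\chi\|_{L^p(\Omega)}<\infty$, and
$$
(b_{r\omega}+i\omega\cdot A)\chi\to0\quad\text{in }L^p(\Omega)\quad\text{as }r\to0,\text{ for every }\omega .
$$
We always have $b_{r\omega}\to-i\omega\cdot A$ locally in measure. This gives two classes of tame functions.

1. Every nonnegative $\chi\in X_{|A|}$ is tame. For a nonnegative extension,
$$|b_h|\chi\le(|A|\chi)(\cdot+h/2)+\tfrac2r|\chi(\cdot+h/2)-\chi|,$$
and the right side is bounded in $L^p$ and converges in $L^p$ for fixed $\omega$.
2. If $p=1$ and $A\in L^N_{\rm loc}$, every nonnegative $\chi\in BV(\Omega)$ is tame. Indeed $|b_h|\le|A|(\cdot+h/2)$, so $b_{r\omega}$ converges in $L^N(\Omega)$, while $\chi\in L^{N/(N-1)}(\Omega)$.

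**Lemma 4.** *Let $s_n\uparrow1$ and $v_n\to v$ in $L^p(\Omega)$. Suppose that $A=0$, or that $|v_n|\le\chi$ for a tame $\chi$. Then $E^A(v)\le\liminf F^A_{s_n}(v_n)$.*

*Proof.* Put $g_n^\omega=p\int_0^11_{\Omega_{r\omega}}\Delta_{r\omega}v_n\,d\mu_{s_n}(r)$. By Jensen's inequality,
$$
\frac1p\int_{\mathbb S^{N-1}}\int_\Omega|g_n^\omega|_*^p\,dy\,d\omega\le F^A_{s_n}(v_n).
$$
Fix $\omega$ and $\zeta\in C_c^\infty(\Omega)$. By (3.1), discrete integration by parts and tameness,
$$
\int_{\Omega_{r\omega}}\zeta\,\Delta_{r\omega}v_n\to\langle\omega\cdot D_Av,\zeta\rangle\qquad\text{as }(r,n)\to(0,\infty).
$$
These integrals are also bounded by $C/r$. Hence $g_n^\omega\to\omega\cdot D_Av$ in $\mathcal D'(\Omega)$. Now apply lower semicontinuity of the $L^p$ norm (of the total variation if $p=1$), and Fatou's lemma in $\omega$. If the lower limit is finite, the directional energy is finite for a basis of directions, so $v$ belongs to the domain of $E^A$. ∎

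### Proof of Theorem 2(a), and of (P) for $p=1$, $A\in L^N_{\rm loc}$

Suppose $E^A(u)<\infty$. By the diamagnetic inequality, $|u|\in W^{1,p}(\Omega)$, respectively $BV(\Omega)$. The hypothesis gives $Au\in L^p(\Omega)$, so $u$ itself lies in that space.

If $p>1$, then $u\in X_V$ has an extension $\bar u\in W^{1,p}(\mathbb R^N)$ with $A\bar u\in L^p$. If $p=1$, we use the $BV$ extension, for which $A\bar u\in L^1$ by the Sobolev embedding. In both cases Theorem 1 gives (1.1).

Conversely, suppose $\liminf F_s^A(u)<\infty$. Then $\liminf F_s^0(|u|)<\infty$, so Lemma 4 with $A=0$ gives $|u|\in W^{1,p}(\Omega)$, respectively $BV(\Omega)$. Thus $|u|$ is tame, and Lemma 4 gives $E^A(u)<\infty$. ∎

### Proof of Theorem 2(b), and of the same statement for $p=1$, $A\in L^1_{\rm loc}$

If $p>1$, approximate the constant $1$ by functions $f_j\in X_V$ and put $\chi_j=\min(|f_j|,1)$. If $p=1$, let $\chi_j\equiv1$ on $\Omega$. In both cases $\chi_j$ is tame, $\chi_j\to1$ in $L^p(\Omega)$, and $\eta_j:=E^0(\chi_j)^{1/p}\to0$.

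The map $T_k(z)=z(1+|z|^2/k^2)^{-1/2}$ is smooth and $1$-Lipschitz, commutes with rotations, and satisfies $|T_k(z)|\le\min(k,|z|)$. Consequently
$$
F_s^A(\chi_jT_ku)^{1/p}\le F_s^A(u)^{1/p}+kF_s^0(\chi_j)^{1/p}.\tag{3.2}
$$
Since $DT_k(z)[iz]=iT_k(z)$, the chain rule gives $|\omega\cdot D_AT_ku|\le|\omega\cdot D_Au|$, also in $BV$. Hence
$$
E^A(\chi_jT_ku)^{1/p}\le E^A(u)^{1/p}+k\eta_j.\tag{3.3}
$$

*Lower bound.* Let $u_n\to u$ in $L^p$. Since $|\chi_jT_ku_n|\le k\chi_j$, Lemma 4 and (3.2) yield
$$
E^A(\chi_jT_ku)^{1/p}\le\liminf_nF^A_{s_n}(u_n)^{1/p}+k\eta_j .
$$
Let $j\to\infty$ and then $k\to\infty$ to obtain $\overline{E^A}(u)\le\liminf F^A_{s_n}(u_n)$. If $Au\in L^1_{\rm loc}(\Omega)$, then $D_A(\chi_jT_ku)\to D_Au$ in distributions, and the same bound holds with $E^A(u)$ on the left.

*Upper bound.* Let $E^A(u)<\infty$ and $w=\chi_jT_ku$. Since $Aw\in L^p(\Omega)$, (3.3) shows that $w\in W^{1,p}(\Omega)$, respectively $BV(\Omega)$.

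Extend $w$ to $\mathbb R^N$. If $p>1$, truncate the real and imaginary parts of the extension at $\pm k\chi_j$, with $\chi_j\ge0$ extended as in the definition of $X_V$. If $p=1$, truncate them at $\pm k$. The result $\bar w$ satisfies the hypotheses of Theorem 1, and $A\bar w\in L^p(\mathbb R^N)$. Thus $F_s^A(w)\to E^A(w)$.

The $\Gamma$-upper limit is lower semicontinuous. Letting $j\to\infty$ and then $k\to\infty$ in (3.3) shows that it is at most $E^A$, hence at most $\overline{E^A}$. This proves ($\Gamma$). Applying the lower bound to a recovery sequence gives $\overline{E^A}(u)=E^A(u)$ when $Au\in L^1_{\rm loc}(\Omega)$.

*Compactness.* The sequence $(|u_n|)$ is precompact, since $F^0_{s_n}(|u_n|)$ is bounded. Therefore
$$\sup_n\|u_n-\chi_jT_ku_n\|_p\to0\qquad(j,k\to\infty).$$
For fixed $j,k$, (3.1), (3.2) and tameness show that $F^0_{s_n}(\chi_jT_ku_n)$ is bounded. So $(\chi_jT_ku_n)_n$ is precompact, and $(u_n)$ is totally bounded. ∎

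## 4. Necessary conditions

A rapidly oscillating potential can be almost removed from the local energy by a change of gauge, while the midpoint phase still detects its size. The next proposition makes this precise. In this section $s_n=1-2^{-n}$.

**Proposition 5.** *Let $1\le p<\infty$. Let $S_1,S_2,\dots\subset\Omega$ be disjoint Borel sets and put $g=\sum_jj1_{S_j}$. Given integers $0=j_0<j_1<\cdots$, put $Y_k=\bigcup_{j_{k-1}<j\le j_k}S_j$. Let $\delta_k>0$, $m_k\in\mathbb N$ and $\eta>0$. Let $0\le f\in W^{1,p}(\Omega)$ satisfy $gf\in L^1_{\rm loc}(\Omega)$.*

*Then there are a potential $A$ with $|A|=g$ and integers $n_1<n_2<\cdots$ with $n_k\ge m_k$ such that:*

**(i)** *Some $u\in W^{1,p}_A(\Omega)$ satisfies $|u|=f$ and $\|D_Au\|_p\le\|\nabla f\|_p+\eta$.*

**(ii)** *For $n_k\le n<n_{k+1}$ there is $Y_{k,n}\subset Y_k$ with $|Y_k\setminus Y_{k,n}|\le\delta_k$ and*
$$
F^A_{s_n}(w)\ge c\int_{Y_{k,n}}g^p|w|^p\qquad\text{for all }w\in L^p(\Omega).
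$$
*Here $c>0$ depends only on $N$, $p$ and $|\cdot|_*$.*

*Proof.* Let $\sigma(t)=(-1)^{\lfloor t\rfloor}$ and $\tau(t)=\int_0^t\sigma\in[0,1]$. Set
$$
A=\sum_jA_j,\qquad A_j(x)=j\,\sigma(x_1/\varepsilon_j)\,1_{S_j}(x)\,e_1 .
$$
We show that both conclusions hold once each $\varepsilon_j>0$ is small enough.

*Step 1: the gauge.* Choose real $\psi_j\in C_c^\infty(\Omega)$ with $\|(\psi_j-j1_{S_j})f\|_p\le\eta2^{-j-1}$, and put $\phi_j=\varepsilon_j\psi_j\tau(x_1/\varepsilon_j)$. For small $\varepsilon_j$,
$$
\|\phi_j\|_\infty\le2^{-j},\qquad\|(\nabla\phi_j-A_j)f\|_p\le\eta2^{-j}.
$$
Let $\Phi_J=\sum_{j\le J}\phi_j$ and $u_J=fe^{i\Phi_J}$. Then $u_J$ converges pointwise and in $L^p$ to a function $u$ with $|u|=f$, and
$$
\nabla u_J-i\sum_{j\le J}A_ju_J=e^{i\Phi_J}\Big(\nabla f+if\sum_{j\le J}(\nabla\phi_j-A_j)\Big).
$$
The right side converges in $L^p$ and has norm at most $\|\nabla f\|_p+\eta$. Also $\sum_{j\le J}A_ju_J\to Au$ in $L^1_{\rm loc}$, with majorant $gf$. This proves (i).

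*Step 2: a three-point inequality.* Let $d(z)=\operatorname{dist}(z,\partial\Omega)$ and $|h|<d(z)$. Put $\alpha_\pm=h\cdot A(z\pm h/2)$ and $\alpha_0=2h\cdot A(z)$. By the triangle inequality,
$$
\begin{aligned}
|1-e^{i(\alpha_++\alpha_--\alpha_0)}|\,|w(z)|\le{}&|w(z+h)-e^{i\alpha_+}w(z)|+|w(z)-e^{i\alpha_-}w(z-h)|\\
&+|w(z+h)-e^{i\alpha_0}w(z-h)|.
\end{aligned}
$$
Each term on the right is a magnetic difference with the midpoint phase. Integrating and changing variables gives
$$
\int_\Omega U_s|w|^p\le CF_s^A(w),\qquad
U_s(z)=\int_{|h|<d(z)}\frac{|1-e^{i(\alpha_++\alpha_--\alpha_0)}|^p}{|h|^p}\,d\nu_s(h).\tag{4.1}
$$

*Step 3: a lower bound for $U_s$.* For $z\in S_j$ let
$$
H(z)=\{h:\ |h|<\min(d(z),1/(2j)),\ z\pm h/2\in S_j\}.
$$
Suppose that $h\in H(z)$ and $\sigma((z_1+h_1/2)/\varepsilon_j)\ne\sigma(z_1/\varepsilon_j)$. Then $|\alpha_++\alpha_--\alpha_0|$ equals $2j|h_1|$ or $4j|h_1|$, and is at most $2$. Since $|1-e^{it}|\ge|t|/2$ for $|t|\le2$, we obtain $U_s(z)\ge j^pL_{s,\varepsilon_j}(z)$, where
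$$
L_{s,\varepsilon}(z)=\int_{H(z)}|\omega_1|^p\,\frac{1-\sigma(z_1/\varepsilon)\,\sigma((z_1+h_1/2)/\varepsilon)}2\,d\nu_s(h).
$$
The function $\sigma$ is periodic with mean zero, and $\nu_s$ has an integrable density on the unit ball. So for fixed $s$ and $z$,
$$
L_{s,\varepsilon}(z)\to L_s(z):=\frac12\int_{H(z)}|\omega_1|^p\,d\nu_s\qquad(\varepsilon\to0).
$$
If $z$ is a density point of $S_j$, then $H(z)$ has density one at the origin. On each dyadic annulus the density of $\nu_s$ varies by a factor of at most $2^{N+p}$. Together with (1.3), this gives $L_s(z)\to Q_{p,N}/2$ as $s\uparrow1$.

The functions $L_s$ do not depend on the $\varepsilon_j$. First choose increasing $n_k\ge m_k$ such that
$$
|\{z\in Y_k:L_{s_n}(z)\le Q_{p,N}/3\}|\le\delta_k/2\qquad\text{for all }n\ge n_k .
$$
Each block $Y_k$ involves finitely many $j$, and the range $n_k\le n<n_{k+1}$ is finite. So if the $\varepsilon_j$ of that block are small enough, then for each such $n$ we have $U_{s_n}\ge Q_{p,N}\,g^p/4$ on $Y_k$ outside a set of measure at most $\delta_k$. Now (4.1) gives (ii). ∎

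**Corollary 6.** *Let $g$ and $f$ be as in Proposition 5, and suppose $gf\notin L^p(\Omega)$. Then there are $A$ with $|A|=g$ and $u\in W^{1,p}_A(\Omega)$ such that $F_s^A(u)\to\infty$ as $s\uparrow1$.*

*Proof.* Choose the blocks so that $\int_{Y_k}g^pf^p\ge k+1$. Each of these integrals is finite. Choose $\delta_k$ so that removing a set of measure at most $\delta_k$ lowers it by at most $1$. The function $u$ from (i) then satisfies $F^A_{s_n}(u)\ge ck$ for $n_k\le n<n_{k+1}$. Since $\Omega$ is bounded, $F_s^A\ge c'F^A_{s_n}$ for $s_n\le s\le s_{n+1}$, with $c'>0$ independent of $n$. ∎

### Proof of Theorem 2(c): pointwise convergence

Take $0\le f\in W^{1,p}(\Omega)$ with $Vf\notin L^p(\Omega)$. Then $\lfloor V\rfloor f\notin L^p(\Omega)$. For $l\ge0$, let $a_l$ be the measure of $\{x\in\Omega:2^l\le\lfloor V\rfloor f<2^{l+1}\}$, and choose a subset of this set with measure $\min(a_l,2^{-lp})$. Let $S$ be the union of these subsets and put $g=\lfloor V\rfloor1_S$. Since $p>1$ and $\sum_l2^{lp}a_l=\infty$,
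$$
\int gf\le2\sum_l2^{l(1-p)}<\infty,\qquad\int g^pf^p\ge\sum_l\min(2^{lp}a_l,1)=\infty .
$$
Corollary 6 applies. ∎

### Proof of Theorem 2(c): $\Gamma$-convergence

Suppose that $X_V$ is not dense.

*Step 1: choice of $g$.* Put
$$\Lambda_j=\{x\in\Omega:\lfloor V\rfloor=j\},\qquad I_\beta(f)=\sum_{j\ge1}j^\beta\int_{\Lambda_j}f^p.$$
Call $\beta\in\mathbb R$ *good* if the constant $1$ is a $W^{1,p}(\Omega)$-limit of functions $0\le f\le1$ with $I_\beta(f)<\infty$.

Every $\beta\le0$ is good. The exponent $p$ is not good: otherwise, multiplying such functions by elements of $C^\infty(\overline\Omega)$ would show that $X_V$ is dense. Descending from $p$ in steps of $p-1$, we find $\lambda\ge0$ such that $p-\lambda$ is not good and $1-\lambda$ is good.

Thus there is $\kappa>0$ such that $I_{p-\lambda}=\infty$ throughout
$$
\mathcal B=\{f\in W^{1,p}(\Omega):0\le f\le1,\ E^0(f)+\|f-1\|_p^p\le\kappa\}.
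$$
This set is compact in $L^p(\Omega)$.

Let $S_j$ be the intersection of $\Lambda_j$ with periodic stripes of volume fraction $j^{-\lambda}$. As the period tends to zero, $1_{S_j}\to j^{-\lambda}1_{\Lambda_j}$ weakly-$*$ in $L^\infty$, hence uniformly on compact subsets of $L^1$. We may therefore arrange that
$$
\Big|\int_{S_j}f^p-j^{-\lambda}\int_{\Lambda_j}f^p\Big|\le j^{-p-2}\qquad\text{for all }f\in\mathcal B .
$$
Then $g=\sum_jj1_{S_j}\le V$ satisfies $\int g^pf^p=\infty$ for every $f\in\mathcal B$.

On the other hand, since $1-\lambda$ is good, there are $f\in\mathcal B$ arbitrarily close to $1$ in $W^{1,p}$ with $\int gf^p<\infty$. Setting $f_0=f^p$, we obtain functions $0\le f_0\le1$, arbitrarily close to $1$ in $W^{1,p}$, with $gf_0\in L^1(\Omega)$.

*Step 2: choice of the blocks.* The partial sums of $\sum_jj^p\int_{S_j}f^p$ are continuous on the compact set $\mathcal B$ and increase to infinity. They therefore do so uniformly, and we can choose blocks with
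$$
\int_{Y_k}g^pf^p\ge k+2\qquad\text{for all }f\in\mathcal B .
$$
For each $k$ there is $m_k$ such that, for $n\ge m_k$ and measurable $0\le v\le1$,
$$
F^0_{s_n}(v)+\|v-1\|_p^p\le\kappa\quad\Longrightarrow\quad\int_{Y_k}g^pv^p\ge k+1.\tag{4.2}
$$
Otherwise, nonmagnetic compactness and Lemma 4 would produce $f\in\mathcal B$ with $\int_{Y_k}g^pf^p\le k+1$.

*Step 3: there is no recovery sequence.* Apply Proposition 5 to $f_0$, with these $m_k$ and with $\delta_k=j_k^{-p}$. If $f_0$ is close enough to $1$ and $\eta$ is small enough, we obtain $A$ and $u$ with $|A|\le V$, $|u|=f_0$ and
$$
E^A(u)+\|f_0-1\|_p^p<\kappa .
$$
If ($\Gamma$) held, there would be $u_n\to u$ in $L^p$ with $\limsup F^A_{s_n}(u_n)\le E^A(u)$. The functions $v_n=\min(|u_n|,1)$ converge to $f_0$ and satisfy $F^0_{s_n}(v_n)\le F^A_{s_n}(u_n)$. So (4.2) applies to them for large $n$. Since $g^pv_n^p\le j_k^p$ on $Y_k$, Proposition 5(ii) gives $F^A_{s_n}(u_n)\ge ck$ for large $k$ and $n_k\le n<n_{k+1}$. This is a contradiction. ∎

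## 5. Proof of Theorem 3

*Sufficiency.* The case $p=1$ was proved in Section 3. Let $p>1$ and $V=|A|$. Under (1.2), compactly supported extensions, the Sobolev embedding and Hölder's inequality give $X_V=W^{1,p}(\Omega)$. If $q\ge p$, then $X_V$ contains the restrictions of $C_c^\infty(\mathbb R^N)$, so it is dense. Apply Theorem 2(a) and (b).

*Necessity for* (P), *$p>1$.* Suppose that $Vf\in L^p(\Omega)$ for all $V\in L^q(\Omega)$ and $f\in W^{1,p}(\Omega)$. Taking $f=1$ gives $q\ge p$. The converse of Hölder's inequality then gives $W^{1,p}(\Omega)\subset L^t(\Omega)$ with $1/t=1/p-1/q$, which forces (1.2). So if (1.2) fails, Theorem 2(c) applies to some $V\in L^q$ vanishing outside $\Omega$.

*Necessity for* (P), *$p=1$.* Let $q<N$. Choose $x_0\in\partial\Omega$ and $1<\beta<N/q$, and put
$$
g=\lfloor|x-x_0|^{-\beta}\rfloor1_\Omega\in L^q,\qquad f=|x-x_0|^{\beta-N}\in W^{1,1}(\Omega).
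$$
Then $gf\in L^1_{\rm loc}(\Omega)\setminus L^1(\Omega)$, because $\Omega$ contains a cone with vertex $x_0$. Apply Corollary 6.

*Necessity for* ($\Gamma$). Let $q<p$, and choose a hyperplane $\{x_1=c\}$ that meets $\Omega$. Put $V=|x_1-c|^{-1/p}1_\Omega\in L^q$, with $V=0$ on the hyperplane. By continuity on almost every line parallel to $e_1$, every $f\in X_V$ has zero trace on the hyperplane. So $X_V$ is not dense, and Theorem 2(c) applies. ∎

## 6. Two applications

**Corollary 7 (the whole space).** *Let $\Omega=\mathbb R^N$ and $A=A_1+A_2$. Suppose that $A_1$ is uniformly continuous or has a Lipschitz derivative, and that $A_2\in L^q+L^\infty$ with $q$ as in (1.2). Then (1.1) holds on $W^{1,p}_A(\mathbb R^N)$, and on $BV_A(\mathbb R^N)$ if $p=1$.*

*In contrast, for the smooth potential $A=x_1^3e_1$ there is $u\in W^{1,p}_A(\mathbb R^N)$ with $F_s^A(u)=\infty$ for every $s\in(0,1)$.*

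*Proof.* Both phases are additive in locally integrable potentials, so
$$R_s^A(u)\le C\big(R_s^{A_1}(|u|)+R_s^{A_2}(|u|)\big).$$
For $A_1$ we have $|\Theta-\vartheta|=o(r)$ uniformly, so the first term tends to zero. The diamagnetic and Sobolev inequalities give $A_2|u|\in L^p$. Theorem 1, applied to $A_2$ and $|u|$, shows that the second term tends to zero. Theorem 1 for $A$ and $u$ now gives (1.1).

For $A=x_1^3e_1$ we have $\Theta-\vartheta=(y_1+h_1/2)h_1^3/4$. Integrating over $|h|\le|y_1|^{-1/3}$ gives
$$
R_s^A(u)\ge c(1-s)\int_{|y_1|\ge2}|y_1|^{sp/3}|u|^p\,dy .
$$
Take $u=e^{ix_1^4/4}f$, where $f\in W^{1,p}(\mathbb R^N)$ and $\int|y_1|^\varepsilon|f|^p=\infty$ for every $\varepsilon>0$. Then $u\in W^{1,p}_A(\mathbb R^N)$ and $R_s^A(u)=\infty$, so $F_s^A(u)=\infty$. ∎

**Corollary 8 (Aharonov–Bohm potentials).** *Let $N=p=2$, let $\Omega\ni0$ be a bounded Lipschitz domain, and let $A=\alpha(-x_2,x_1)/|x|^2$. Then* ($\Gamma$) *holds for every $\alpha\in\mathbb R$. Formula (1.1) holds on all of $W^{1,2}_A(\Omega)$ if and only if $\alpha$ is not a nonzero integer.*

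*Proof.* Functions vanishing near $0$ are dense in $W^{1,2}(\Omega)$, so Theorem 2(b) gives ($\Gamma$).

The case $\alpha=0$ of (1.1) is classical. If $\alpha\notin\mathbb Z$, Fourier expansion on small circles, as in [LaW], gives
$$\int|(\partial_\varphi-i\alpha)u|^2d\varphi\ge\operatorname{dist}(\alpha,\mathbb Z)^2\int|u|^2d\varphi .$$
Hence $Au\in L^2(\Omega)$ for every $u\in W^{1,2}_A(\Omega)$, and Theorem 1 applies to a Sobolev extension of $u$.

If $\alpha\in\mathbb Z\setminus\{0\}$, take $u=e^{i\alpha\varphi}$, for which $D_Au=0$. For points of equal modulus with angular separation $2t$, the phase of $u$ changes by $2\alpha t$, while $\vartheta=2\alpha\tan t$. So the energy of $u$ on a fixed small annulus $\{R/2<|x|<R\}$ is at least $c(1-s)$. By scaling and summing over dyadic annuli,
$$
F_s^A(u)\ge c(1-s)\sum_{l\ge0}2^{-l(2-2s)}\ge c'>0=E^A(u).\qquad∎
$$
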